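\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}\newcommand{\cH}{\mathcal H}\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}\newcommand{\cS}{\mathcal S}\newcommand{\cT}{\mathcal T}
\newcommand{\ZZ}{\mathbb Z}\newcommand{\QQ}{\mathbb Q}\newcommand{\RR}{\mathbb R}
\newcommand{\Db}{{\rm D}^b}\newcommand{\Ko}{{\rm K}_0}\newcommand{\op}{{\rm op}}
\newcommand{\SL}{{\rm SL}_2(\ZZ)}
\DeclareMathOperator{\add}{add}\DeclareMathOperator{\Ext}{Ext}\DeclareMathOperator{\Ex}{Ex}
\DeclareMathOperator{\fun}{fun}\DeclareMathOperator{\Sub}{Sub}\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\im}{im}\DeclareMathOperator{\ph}{ph}\DeclareMathOperator{\rk}{rk}

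\begin{document}

\title{Lattices of pp formulas at irrational slope\\ over tubular algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a tubular algebra $A$ and a positive irrational $r$, Harland and Prest showed that the lattice $L_r(A)$ of pp formulas for the modules of slope $r$ has width $\infty$. We prove that every non-trivial interval of $L_r(A)$, as an abstract lattice, determines the category of modules of slope $r$: this is the category of representations of the interval in abelian groups. It follows that $L_r(A)$ determines both $A$ and $r$. We also classify the intervals up to isomorphism, find their finite sublattices, and show that each non-trivial interval contains a copy of the whole lattice exactly when $r$ is quadratic.
\end{abstract}

\tableofcontents

\section{Introduction}

Apart from one preprojective and one preinjective component, the finite-dimensional indecomposable modules over a tubular algebra $A$ lie in tubular families, one for each rational slope between $0$ and $\infty$ \cite{Rin}. Reiten and Ringel \cite{RR} showed that infinite-dimensional indecomposables also have a slope, which may now be irrational. For a positive irrational $r$ the modules of slope $r$ form a definable category $\cD_r=\cD_r(A)$. This paper is about the lattice $L_r(A)$ of pp formulas in one free variable, taken up to equivalence on $\cD_r$.

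The main theorem of Harland and Prest \cite[6.1, 7.4]{HP} is that $L_r(A)$ has width $\infty$ in the sense of Ziegler \cite{Zie}, the reason being that no non-trivial interval is a chain. Over a countable field this gives a superdecomposable pure-injective of slope $r$. Since then Angeleri H\"ugel and Kussin \cite{AK} have described the pure-injectives of slope $r$ in terms of a cotilting module, Kussin and Laking \cite{KL} have studied the associated hearts, and Gregory \cite{Gre} has proved decidability of the theory of $A$-modules over a recursive algebraically closed field. These results do not say what the intervals of $L_r(A)$ are, nor whether the lattice depends on $r$ at all.

We show that every non-trivial interval $I$ of $L_r(A)$ encodes the whole category $\cD_r$. A representation of $I$ is an abelian group $V$ with a homomorphism, preserving top and bottom, from $I$ to the lattice of subgroups of $V$. If $I=[\psi,\phi]$ then each $M\in\cD_r$ gives a representation on $\phi(M)/\psi(M)$. Our main result, Theorem \ref{main}, is that this is an equivalence
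$$\cD_r\simeq\Rep(I).$$
It leads to the following description of these lattices. The base field is any algebraically closed field, countable or not.

\begin{itemize}
\item $L_r(A)\simeq L_s(B)$ iff $A\simeq B$ as rings and $r=s$. Each lattice isomorphism comes from a unique ring isomorphism (\ref{rigid}).
\item Two non-trivial intervals are isomorphic iff their pp-pairs correspond under an equivalence of the definable categories. The lattices $L_r(A)$ and $L_s(B)$ have such an interval in common iff $A$ and $B$ are derived equivalent and the two slopes, measured on the associated weighted projective line, lie in one $\SL$-orbit (\ref{intervals}).
\item Intervals have a real-valued rank. For non-trivial intervals $I,J$ of $L_r(A)$, there is a proper subinterval of $J$ isomorphic to $I$ iff $I$ has smaller rank than $J$ or $r$ is quadratic (\ref{selfsim}).
\item Every non-trivial interval is a simple lattice and contains the subspace lattice of $k^n$ for each $n$. Its finite sublattices are exactly those of these subspace lattices (\ref{simple}, \ref{univ}). Nevertheless the first-order theory of $L_r(A)$ determines $r$ (\ref{elem}).
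\end{itemize}

The theorem of Harland and Prest follows from the case $n=2$ of the last item, and it is not used in the proofs.

Our setting is the heart which $r$ defines in the derived category. For elliptic curves this heart and its rank function were studied by Polishchuk and Schwarz \cite{PS} and Polishchuk \cite{Pol}; the action of $\SL$ and the special role of quadratic irrationals are known there, see also \cite{PolRM}. For the tubular case see \cite{AK, KL}. To recover morphisms from the lattice we use graphs and perspectivities, as in the coordinatisation theorems of von Neumann \cite{vN}, J\'onsson \cite{Jon} and Hutchinson \cite{Hut} and in work on submodule lattices \cite{Ste, Cam}. The difficulty is that our lattices need have no complemented elements other than $0$ and $1$. What replaces complements is that extensions by sufficiently small subobjects split (\ref{small}). That interpretation functors induce homomorphisms of pp-lattices is general, see \cite{GP}; we obtain the converse for the categories $\cD_r$.

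\section{Background}

Algebras are basic, connected and finite-dimensional over an algebraically closed field. The base field of $A$ is $k$; when a second algebra $B$ appears its base field may be different. Modules are left modules and $(X,Y)$ means ${\rm Hom}(X,Y)$. Functors are additive but are not assumed $k$-linear.

\subsection{Tubular algebras}

The following is in \cite[Chpt.~5]{Rin}. The finite-dimensional indecomposables over a tubular algebra $A$ form a preprojective component $\cP_0$, tubular families $\cT_q$ for $q\in\QQ_{\geq0}\cup\{\infty\}$, and a preinjective component $\cQ_\infty$. For real $r>0$ put $\cP_r=\cP_0\cup\bigcup_{q<r}\cT_q$ and $\cQ_r=\bigcup_{q>r}\cT_q\cup\cQ_\infty$. Then $(\cQ_r,\cP_r)=0$, the indecomposable projectives are in $\cP_r$ and the indecomposable injectives are in $\cQ_r$. For rational $q>0$, each map from $\cP_q$ to $\cQ_q$ factors through the additive closure of any given tube of $\cT_q$. For irrational $r$, $\add\cP_r$ is a torsionfree class in $A\mbox{-mod}$, with torsion class $\add\cQ_r$.

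Let $\langle-,-\rangle$ be the Euler form on $\Ko(A)$, whose elements we write as dimension vectors. The quadratic form $\chi(x)=\langle x,x\rangle$ is positive semidefinite and its radical has rank $2$. The radical contains the minimal positive radical vectors $h_0,h_\infty$ of the tame concealed algebras which support $\cP_0$ and $\cQ_\infty$. These are primitive and linearly independent. Each has a zero coordinate, but their sum does not. Put $h_r=h_0+rh_\infty$. For rational $q>0$ the family $\cT_q$ contains homogeneous tubes, and the dimension vectors of their modules are positive multiples of $h_q$. All these data are determined by the ring $A$, whose centre is $k$.

The category $\cD_r$ of modules of {\bf slope} $r$ is defined by the conditions
$$\Ext^1(\cP_r,M)=0=(\cQ_r,M).$$
It is definable and non-zero, and $\cD_r\cap\cD_s=0$ if $r\neq s$ \cite[\S3]{HP}.

\subsection{The derived category}

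Fix an equivalence of $\Db(A)=\Db(A\mbox{-mod})$ with the bounded derived category of coherent sheaves on a weighted projective line of tubular type, and let $p$ be the largest weight. Rank and degree of sheaves give a surjective homomorphism $Z=-\deg+i\rk:\Ko(A)\to\ZZ[i]$. Each indecomposable $X\in\Db(A)$ is a shift of a semistable sheaf. So it has a {\bf phase} $\ph X\in\RR$, determined by the requirements that $Z(X)\in\RR_{>0}e^{i\pi\ph X}$, that sheaves have phase in $(0,1]$ and that $\ph X[1]=\ph X+1$. The {\bf phases} of an arbitrary object are those of its indecomposable summands. We use the following facts, see \cite{GL, HR, LM1, LM2}.

\begin{itemize}
\item[(D1)] If $X,Y$ are indecomposable and $\ph X>\ph Y$ then $(X,Y)=0$. For each real $\theta$ the objects with phases in $(\theta-1,\theta]$ form the heart of a bounded t-structure.
\item[(D2)] The space $(X,Y[1])$ is dual to $(Y,\tau X)$, where $\tau$ is an autoequivalence which preserves $Z$ and phases. It has order $p$, both as a functor and on $\Ko(A)$.
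\item[(D3)] (Riemann--Roch) $\sum_{j=0}^{p-1}\langle\tau^jx,y\rangle=\det(Zx,Zy)$.
\item[(D4)] Each element of $\SL$, acting on $\ZZ[i]$, is induced by an autoequivalence which preserves the ordering by phase. If $e^{i\pi\alpha}$ is a positive multiple of a primitive vector $z\in\ZZ[i]$, then there is an infinite family $\cH_\alpha$ of pairwise Hom-orthogonal indecomposables $H$ of phase $\alpha$ with $\tau H\simeq H$ and $Z(H)=pz$.
\item[(D5)] The class $x$ of an indecomposable object satisfies $\chi(x)\leq1$.
\end{itemize}

By (D1) and (D2), if $X,Y$ are indecomposable and $(X,Y)\neq0$ then $\ph X\leq\ph Y\leq\ph X+1$. Together with (D3) this gives the next statement.

\begin{lemma}\label{homs}
Let $X,Y\neq0$ and suppose that $0<\beta-\alpha<1$ for all phases $\alpha$ of $X$ and $\beta$ of $Y$. Then $(X,Y[n])=0$ for $n\neq0$. If also $\tau X\simeq X$ or $\tau Y\simeq Y$, then $(X,Y)\neq0$.
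\end{lemma}

Since $\langle x,y\rangle=-\langle y,\tau x\rangle$, the radical vectors are those fixed by $\tau$. Hence $p\langle x,h\rangle=\det(Zx,Zh)$ for radical $h$. The radical contains the classes of the objects in (D4), so its image under $Z$ has rank $2$ and $Z$ is injective on it.

\subsection{Pp formulas and functor categories}

Our reference for the model theory of modules is \cite{PSL}. For a definable category $\cD$ let $\fun(\cD)$ be the category of functors $\cD\to{\bf Ab}$ which commute with products and direct limits. It is abelian and skeletally small. If $\cD$ is a definable category of modules then these are the functors given by pp-pairs $\phi/\psi$. Moreover, the lattice $\Sub(\phi/\psi)$ of subobjects of $\phi/\psi$ is the interval $[\psi,\phi]$ in the lattice of pp formulas modulo equivalence on $\cD$. So $L_r(A)$ is the subobject lattice of the forgetful functor in $\fun(\cD_r)$.

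We write $\Ex(\cB)$ for the category of exact functors from $\cB$ to ${\bf Ab}$.

\begin{theorem}\label{duality} {\rm(\cite{Pre}, \cite[2.3]{PR})}
Let $\cB,\cC$ be skeletally small abelian categories. Then $\Ex(\cB)$ is definable and evaluation is an equivalence $\cB\to\fun(\Ex(\cB))$. The assignment $G\mapsto-\circ G$ is an equivalence from the category of exact functors $\cB\to\cC$ to that of functors $\Ex(\cC)\to\Ex(\cB)$ which commute with products and direct limits.
\end{theorem}

Say that a full subcategory $\cS$ {\bf generates} $\cB$ if each object of $\cB$ is a quotient of a finite direct sum of objects of $\cS$. The following is standard.

\begin{lemma}\label{extend}
If $\cS$ generates $\cB$ and $G,G'\in\Ex(\cB)$, then each natural transformation $G|_{\cS}\to G'|_{\cS}$ extends uniquely to one from $G$ to $G'$.
\end{lemma}

\begin{proof}
We may close $\cS$ under finite direct sums. The component at $Y$ is then forced by a presentation $S_1\to S_0\to Y\to0$. It is compatible with any $S\to Y$ with $S\in\cS$, as one sees by composing with an epimorphism from an object of $\cS$ to the pullback $S\times_YS_0$. Naturality follows.
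\end{proof}

A lattice homomorphism is {\bf bounded} if it preserves $0$ and $1$. A {\bf representation} of a lattice $L$ with $0$ and $1$ is a pair $(V,f)$, where $V$ is an abelian group and $f:L\to\Sub(V)$ is a bounded homomorphism. A morphism $(V,f)\to(V',f')$ is a group homomorphism taking $f(x)$ into $f'(x)$ for each $x\in L$. This defines a category $\Rep(L)$, in which products and direct limits are computed on the groups and subgroups involved.

\section{The functor category at an irrational slope}\label{secfun}

From now on $A$ is tubular and $r$ is a positive irrational. Note that the line through $Z(h_r)$ contains no non-zero point of $\ZZ[i]$.

\begin{lemma}\label{theta}
There is a real number $\theta=\theta(r)$, increasing with $r$, such that $Z(h_r)\in\RR_{>0}e^{i\pi\theta}$, the modules in $\cP_r$ have phase in $(\theta-1,\theta)$, and those in $\cQ_r$ have phase in $(\theta,\theta+1)$.
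\end{lemma}

\begin{proof}
For rational $q>0$ let $H_q$ be the quasisimple module of some homogeneous tube in $\cT_q$. Factoring injective hulls and projective covers through that tube gives $(P,H_q)\neq0$ for $P\in\cP_q$ and $(H_q,Q)\neq0$ for $Q\in\cQ_q$. Hence
$$\ph H_q-1\leq\ph P\leq\ph H_q\leq\ph Q\leq\ph H_q+1.$$
In particular $q\mapsto\ph H_q$ is increasing and its two one-sided limits at $r$ differ by at most $1$. Both limits give the direction of $Z(h_r)$, so they are equal. Call the common value $\theta$ and let $q$ tend to $r$ in the inequalities. They become strict, since no indecomposable has phase in $\theta+\ZZ$.
\end{proof}

Let $\cA_r=\cA_r(A)$ be the category of objects with phases in $(\theta-1,\theta)$. By (D1) it is abelian, with Grothendieck group $\Ko(A)$ and with $\Ext^1(X,Y)=(X,Y[1])$. The next result is a form of the relation between slopes and hearts studied in \cite{AK, KL}.

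\begin{prop}\label{heart}
The category $\cA_r$ consists of the complexes $X$ with $H^0X\in\add\cP_r$, $H^1X\in\add\cQ_r$ and no other cohomology, and its inclusion extends to an equivalence $\Db(\cA_r)\simeq\Db(A)$. The functor $M\mapsto(-,M)$ is an equivalence $\cD_r\to\Ex(\cA_r^\op)$. Hence
$$\fun(\cD_r)\simeq\cA_r^\op,$$
with the forgetful functor corresponding to the module $A$. In particular each endomorphism of the forgetful functor is multiplication by a unique element of $A$.
\end{prop}

\begin{proof}
The complexes described form the extension closure of $\cP_r$ and $\cQ_r[-1]$. By \cite[Chpt.~I]{HRS} this is the heart of a bounded t-structure and, since the projectives are torsionfree, its derived category is $\Db(A)$. It lies in the heart $\cA_r$ by \ref{theta}, so the two hearts are equal.

Let $M\in\cD_r$. Syzygies of finite-dimensional modules lie in $\add\cP_r$, so $\Ext^2(Q,M)=\Ext^1(\Omega Q,M)=0$ for $Q\in\cQ_r$. Therefore, in the derived category of all modules, $(X,M[\pm1])=0$ for $X$ in $\cP_r$ or $\cQ_r[-1]$, hence for all $X\in\cA_r$. So $(-,M)$ is exact on $\cA_r$.

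Truncating a projective resolution shows that each $X\in\cA_r$ is isomorphic to a complex $C^0\to C^1$ with $C^1$ projective. Here $C^0$ is an extension of a submodule of $C^1$ by $H^0X$, so lies in $\add\cP_r$, and $0\to X\to C^0\to C^1\to0$ is exact in $\cA_r$. Thus $\add\cP_r$ generates $\cA_r^\op$. Since it contains $A$, \ref{extend} shows that our functor is full and faithful.

Given $G\in\Ex(\cA_r^\op)$, let $M$ be the module $G(A)$. For $P\in\add\cP_r$ there is a natural map $GP\to(P,M)$. It is bijective for projective $P$, and hence for all $P$ because projective resolutions of modules in $\add\cP_r$ are exact in $\cA_r$. Exactness of $G$ on $0\to\Omega P\to P_0\to P\to0$ now gives $\Ext^1(P,M)=0$. If $Q\in\cQ_r$ has projective cover $P_0$ then $\Omega Q\to P_0$ is an epimorphism in $\cA_r$. So $(P_0,M)\to(\Omega Q,M)$ is injective, that is, $(Q,M)=0$. Hence $M\in\cD_r$, and $G\simeq(-,M)$ by \ref{extend}. The last assertions follow from \ref{duality}.
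\end{proof}

Define the {\bf rank} of $X\in\cA_r$, and of the corresponding pp-pair or interval, by
$$\rho(X)=\langle X,h_r\rangle=p^{-1}\det(ZX,Zh_r).$$
It is additive on exact sequences. For indecomposable $X$ it is a fixed positive multiple of $|ZX|\sin\pi(\theta-\ph X)$, so it is positive on non-zero objects. From now on ``rank'' of an object always refers to $\rho$.

The statements (D1)--(D5) hold also in the opposite of $\Db(A)$, on replacing $\tau$ by its inverse, $Z$ by its complex conjugate and phases by their negatives. So {\bf we write $\cA$ for either of $\cA_r$ and $\cA_r^\op$}, and $(\theta-1,\theta)$ for its range of phases.

By (D1), an upper bound on phases passes to subobjects and extensions in $\cA$, and a lower bound passes to quotients. For $\theta-1<\alpha\leq\beta<\theta$ let $\Lambda[\alpha,\beta]$ be the set of ranks of objects with phases in $[\alpha,\beta]$.

\begin{lemma}\label{discrete}
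Every bounded subset of $\Lambda[\alpha,\beta]$ is finite. In particular, for fixed $X,Y\in\cA$, the images of morphisms $X\to Y$ have only finitely many ranks.
\end{lemma}

\begin{proof}
If $X$ has phases in $[\alpha,\beta]$ and $\rho(X)\leq c$ then $ZX$ is a lattice point in a fixed bounded triangle.
\end{proof}

Part (c) of the next result is equivalent to \cite[8.5]{HP}; we give a short proof.

\begin{prop}\label{small}
{\rm(a)} For each $\epsilon>0$, every object of $\cA$ is a finite sum of subobjects of rank $<\epsilon$.

{\rm(b)} Given $N\leq X$ in $\cA$, there is $\delta>0$ such that $N$ is a direct summand of $W$ whenever $N\leq W\leq X$ and $\rho(W/N)<\delta$.

{\rm(c)} The only Serre subcategories of $\cA$ are $0$ and $\cA$.
\end{prop}

\begin{proof}
(a) Let $X\neq0$. The ray through $e^{i\pi(\theta-1)}$ has irrational slope, so on each side of it there are lattice points arbitrarily close to it and arbitrarily far from $0$. We can therefore choose $\alpha>\theta-1$, as close to $\theta-1$ as we wish and below the phases of $X$, such that the members of $\cH_\alpha$ have rank $<\epsilon$.

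By \ref{discrete} there is, among the finite sums of images in $X$ of members of $\cH_\alpha$, one of largest rank, say $Y$. Every map from a member of $\cH_\alpha$ to $X$ then has image in $Y$. Take $H\in\cH_\alpha$ different from the finitely many used to form $Y$. Then $(Y,H)=0$, so $\Ext^1(H,Y)=0$ by (D2), and hence $(H,X/Y)=0$. By \ref{homs}, $Y=X$.

(b) We may suppose $X\neq0$. Choose $[\alpha,\beta]$ containing the phases of $N$ and of $X/N$, and let $\delta$ be the least positive element of $\Lambda[\alpha,\beta]$. If $\rho(W/N)<\delta$ then each indecomposable summand of $W/N$ has phase $\leq\beta$ and rank $<\delta$, so has phase $<\alpha$. Thus $\Ext^1(W/N,N)=0$ by \ref{homs}.

(c) Let $\cC\neq0$ be a Serre subcategory. Take an indecomposable $X\in\cC$ and, by (a), a subobject $0<U<X$. Then $\Ext^1(X/U,U)\neq0$, so there is a non-zero map $U\to\tau(X/U)$. Its image lies in $\cC\cap\tau\cC$. Repeating the argument gives $\bigcap_{j=0}^{p-1}\tau^j\cC\neq0$. So $\cC$ contains an object $Y\neq0$ which has a single phase $\beta$ and satisfies $\tau Y\simeq Y$.

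Let $H\in\cH_\alpha$ with $\theta-1<\alpha<\beta$. By \ref{discrete}, among the quotients $H/K$ which lie in $\cC$ and have phases $\leq\beta$ there is one of largest rank. If $K\neq0$ then, by \ref{homs}, there is a non-zero map $K\to Y$, and its kernel gives another such quotient of larger rank. So $K=0$ and $H\in\cC$. By the proof of (a) these objects $H$ generate $\cA$, so $\cC=\cA$.
\end{proof}

\begin{cor}\label{local}
Let $X,Y\in\cA$ with $Y\neq0$.

{\rm(a)} If $N\leq X$ then $X$ is the sum of $N$ and finitely many subobjects $C$ with $C\cap N=0$.

{\rm(b)} $X$ is a finite sum of subobjects each of which embeds in $Y$.

{\rm(c)} For each $n$ there is $E\neq0$ such that $E^n$ is isomorphic to a proper subobject of $Y$.
\end{cor}

\begin{proof}
By \ref{small}(a,b), every subobject of $X/N$ is a finite sum of subobjects which lift isomorphically to $X$. This proves (a). It also shows that the class of objects with the property in (b) contains the subquotients of $Y$ and is closed under extensions. By \ref{small}(c) every object has a finite filtration by subquotients of $Y$, so (b) follows.

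We prove (c) by induction, the case $n=1$ being given by \ref{small}(a). Suppose $E^n\simeq N<Y$. By (a) there is $0\neq C\leq Y$ with $C\cap N=0$. By (b) and \ref{small}(a) some non-zero proper subobject $E'$ of $E$ embeds in $C$. Then $(E')^{n+1}$ embeds properly in $N\oplus C$.
\end{proof}

\section{Representations of subobject lattices}\label{secrep}

Fix $0\neq X\in\cA$. Each $G\in\Ex(\cA)$ gives a representation of $\Sub(X)$ on $GX$, by the subgroups $GW$ for $W\leq X$. In this section we show that every representation arises in this way. Only \ref{small} and its corollary \ref{local} are used. We check identities between subobjects using elements, as the embedding theorem for abelian categories allows.

Let $(V,f)$ be a representation of $\Sub(X)$. For a morphism $h$ with codomain $X$ put $V_h=f(\im h)$. Say that $g$ is {\bf free from} $h_1,\dots,h_m$ if $g$ is monic and $\im g\cap\sum_i\im h_i=0$. If $g,h:U\to X$ and $g$ is free from $h$, then
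$$\im g\oplus\im h=\im(g-h)\oplus\im h.$$
So for each $x\in V_g$ there is a unique $y\in V_h$ with $x-y\in V_{g-h}$. This defines a group homomorphism $t_{h,g}:V_g\to V_h$, the {\bf transfer map}. By uniqueness, restricting $g$ and $h$ to a subobject of $U$ restricts $t_{h,g}$, and if $h$ too is monic then $t_{g,h}=t_{h,g}^{-1}$.

\begin{lemma}\label{transfer}
{\rm(a)} The map $t_{h,g}$ is onto and has kernel $f(g(\ker h))$.

{\rm(b)} Let $g',h:U\to X$, $g:U'\to X$ and $a:U'\to U$. If $g'$ is free from $h$, and $g$ is free from $g',h$, then $t_{ha,g}=t_{h,g'}\,t_{g'a,g}$.

{\rm(c)} Let $g,g',h,h':U\to X$. If $g'$ is free from $h,h'$, and $g$ is free from $g',h,h'$, then $t_{h+h',g}=t_{h,g}+t_{h',g}$.
\end{lemma}

\begin{proof}
(a) We have $\im h\leq\im g+\im(g-h)$ and $\im g\cap\im(g-h)=g(\ker h)$. Now apply $f$.

(b) Let $x\in V_g$, $y=t_{g'a,g}x$ and $z=t_{h,g'}y$. Restricting $g'$ and $h$ to $\im a$ shows that $z\in V_{ha}$ and $y-z\in V_{g'a-ha}$. Hence
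$$x-z\in(V_{g-g'a}+V_{g'a-ha})\cap(V_g+V_h).$$
The images of $g,g',h$ are independent. So an element $(g-g'a)u+(g'a-ha)v$ lies in $\im g+\im h$ only if $au=av$, and then it equals $(g-ha)u$. Therefore $x-z\in V_{g-ha}$, as required.

(c) First suppose only that $g$ is free from $h,h'$ and that $\im h\cap\im h'=0$. Let $y=t_{h,g}x$ and $y'=t_{h',g}x$. Independence of the three images gives
$$x-y-y'\in(V_{g-h}+V_{h'})\cap(V_{g-h'}+V_h)=V_{g-h-h'},$$
and then
$$y+y'\in(V_g+V_{g-h-h'})\cap(V_h+V_{h'})=V_{h+h'}.$$
So the formula holds in this case. In general apply this case to the pairs $(h+h',g')$, $(h+g',h')$ and $(h,g')$, to obtain
$$t_{h+h',g}+t_{g',g}=t_{h+g'+h',g}=t_{h+g',g}+t_{h',g}=t_{h,g}+t_{g',g}+t_{h',g}.$$
Now cancel $t_{g',g}$.
\end{proof}

By \ref{local}(c) we may fix $E\neq0$ and monomorphisms $e_1,e_2,e_3:E\to X$ with independent images whose sum $N$ is not $X$. We use the same symbols for their restrictions to subobjects of $E$. Put $\kappa_1=1_{V_{e_1}}$ and $\kappa_i=t_{e_i,e_1}$ for $i=2,3$. By \ref{transfer}(b), $t_{e_j,e_i}\kappa_i=\kappa_j$ whenever $i\neq j$. For $U\leq E$ define
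$$FU=f(e_1U).$$

Say that $W\leq X$ {\bf avoids} the pair $i\neq j$ if $W\cap(e_iE+e_jE)=0$, and that $W$ is {\bf thin} if it avoids some pair. We apply the same words to a morphism with image $W$. If $U\leq E$ and $h:U\to X$ avoids $i,j$, put
$$\hat h=t_{h,e_i}\kappa_i:FU\to V.$$
By \ref{transfer}(b) we have $t_{h,e_i}=t_{h,e_j}t_{e_j,e_i}$, so using $j$ in place of $i$ gives the same map. Any two pairs share an index, so $\hat h$ depends only on $h$. Note that $\hat e_i=\kappa_i$. For a morphism $a:U'\to U$ between subobjects of $E$ define $Fa=\widehat{e_1a}:FU'\to FU$.

\begin{lemma}\label{thin}
$F$ is an additive functor on the full subcategory of subobjects of $E$, and it takes inclusions to inclusions. For thin $h:U\to X$ and any $a:U'\to U$,
$$\im\hat h=V_h,\qquad\ker\hat h=F(\ker h),\qquad\widehat{ha}=\hat h\circ Fa.$$
If $h,h':U\to X$ and $\im h+\im h'$ is thin, then $\widehat{h+h'}=\hat h+\hat h'$.
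\end{lemma}

\begin{proof}
The image and kernel are given by \ref{transfer}(a), and additivity by \ref{transfer}(c) with $g=e_i$ and $g'=e_j$. If $h$ avoids $i,j$ then \ref{transfer}(b) gives
$$\widehat{ha}=t_{h,e_j}\,t_{e_ja,e_i}\,\kappa_i=\hat h\,\kappa_j^{-1}\,\widehat{e_ja}.$$
Taking $h=e_1$ shows that $\kappa_j^{-1}\widehat{e_ja}=Fa$ for $j=2,3$, and this is trivial for $j=1$. So $\widehat{ha}=\hat h\circ Fa$. The assertions about $F$ are the special cases where the morphisms factor through $e_1$.
\end{proof}

Next we remove the restriction to thin morphisms. Choose $\delta$ for $N\leq X$ as in \ref{small}(b), with $\delta\leq\rho(X/N)$. Let $\cS$ be the full subcategory of subobjects of $E$ of rank $<\delta/2$. It generates $\cA$, by \ref{local}(b) and \ref{small}(a). If $U\in\cS$ and $h:U\to X$, then $N$ is a direct summand of $N+\im h$. So we can write
\begin{equation}\label{dec}
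h=e_1a_1+e_2a_2+e_3a_3+c,\qquad a_i:U\to E,\quad\im c\cap N=0.
\end{equation}
Put $\tilde h=\sum_i\kappa_i\,Fa_i+\hat c:FU\to V$.

\begin{lemma}\label{tilde}
The map $\tilde h$ is independent of the choice of \eqref{dec} and is additive in $h$. For $a:U'\to U$ in $\cS$,
$$\widetilde{ha}=\tilde h\circ Fa,\qquad\ker\tilde h=F(\ker h),\qquad\im\tilde h=V_h.$$
\end{lemma}

\begin{proof}
Suppose also $h=\sum_ie_i(a_i-b_i)+c'$ with $\im c'\cap N=0$. Then $c'=c+\sum_ie_ib_i$ and $\ker c=h^{-1}N=\ker c'$, so each $b_i$ vanishes on $\ker c$. It follows that the image of each $c_l=c+\sum_{i\leq l}e_ib_i$ meets $N$ trivially. Thus $\im c_{l-1}+e_lE$ is thin, and $\hat c_l=\hat c_{l-1}+\kappa_lFb_l$ by \ref{thin}. So $\hat c'=\hat c+\sum_i\kappa_iFb_i$, which proves independence.

Given $h,h':U\to X$, we have $N+\im h+\im h'=N\oplus C$ for some $C$, since $2\rho(U)<\delta$. Decomposing both morphisms with respect to the thin subobject $C$ gives additivity. Composing \eqref{dec} with $a$ gives the first formula. The four terms of $\tilde h$ take values in independent subgroups of $V$, so $\ker\tilde h=F(\bigcap_i\ker a_i\cap\ker c)=F(\ker h)$.

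It remains to find the image. Put $W=N+\im h$. By choice of $\delta$ we have $W\neq X$, so \ref{local}(a) gives $0\neq Y\leq X$ with $Y\cap W=0$. By \ref{local}(b), $U$ is a finite sum of subobjects which embed in $Y$. It is enough to treat the restrictions of $h$ to these, so assume that there is a monomorphism $g:U\to X$ with image in $Y$. The images of $g$ and $g-h$ both meet $N$ trivially, so $\tilde h=\hat g-\widehat{g-h}$. Also $\im\tilde h\leq f(W)$, since $\im c\leq W$. Hence, for $x\in FU$,
$$\tilde hx\in(V_g+V_h)\cap f(W)=V_h\qquad\mbox{and}\qquad\hat gx-\tilde hx\in V_{g-h}.$$
That is, $\tilde h=t_{h,g}\hat g$, and this map has image $V_h$.
\end{proof}

\begin{theorem}\label{coord}
For each non-zero $X\in\cA$ the functor $\Ex(\cA)\to\Rep(\Sub(X))$, $G\mapsto GX$, is an equivalence.
\end{theorem}

\begin{proof}
A natural transformation between exact functors which vanishes at $X$ vanishes on $\cS$, so is zero by \ref{extend}. Thus the functor is faithful.

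To see that it is full, let $\gamma:GX\to G'X$ be a morphism of representations. For $U\in\cS$ define $\gamma_U:GU\to G'U$ by $G'e_1\circ\gamma_U=\gamma\circ Ge_1$. By their definition, the transfer maps commute with $\gamma$. In the representation $GX$ they satisfy $t_{h,g}\circ Gg=Gh$, and similarly in $G'X$. So
$$\gamma\circ Gh=G'h\circ\gamma_U$$
for thin $h:U\to X$ and hence, by \eqref{dec}, for all $h:U\to X$. Taking $h=e_1a$ shows that $(\gamma_U)$ is natural on $\cS$, so it extends to a transformation $G\to G'$ by \ref{extend}. The component at $X$ is $\gamma$, because $GX$ is the sum of the images of the maps $Gh$.

Finally let $(V,f)$ be any representation and let $F$ be as above. We claim the following.

\medskip\noindent$(\ast)$ {\it Let $U_i\in\cS$, $h_i:U_i\to X$ and $x_i\in FU_i$ satisfy $\sum_{i=1}^m\tilde h_ix_i=0$. Then there are finitely many $U_j'\in\cS$, $y_j\in FU_j'$ and $b_{ij}:U_j'\to U_i$ such that $\sum_ih_ib_{ij}=0$ for all $j$ and $x_i=\sum_j(Fb_{ij})y_j$ for all $i$.}

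\medskip
We use induction on $m$, the case $m=0$ being empty. Put $W=\sum_{i<m}\im h_i$ and $U^*=h_m^{-1}W$. By \ref{tilde},
$$\tilde h_mx_m\in V_{h_m}\cap f(W)=f(h_mU^*)=\tilde h_m(FU^*)$$
and $\ker\tilde h_m\leq FU^*$, so $x_m\in FU^*$. Write the kernel of $(h_i):\bigoplus_iU_i\to X$ as a finite sum of images of maps $(b_{ij})_i:U_j'\to\bigoplus_iU_i$ with $U_j'\in\cS$. Then $U^*=\sum_j\im b_{mj}$, so $x_m=\sum_j(Fb_{mj})y_j$ for some $y_j$. The elements $x_i-\sum_j(Fb_{ij})y_j$ satisfy the same relation as the $x_i$, and the last of them is zero. So $(\ast)$ follows by induction.

For $Y\in\cA$ define $GY=(-,Y)\otimes_{\cS}F$. This is the quotient of $\bigoplus_{U\in\cS}(U,Y)\otimes_\ZZ FU$ by the relations $ha\otimes x=h\otimes(Fa)x$. When the $h_i$ have the form $e_1a_i$, with $a_i:U_i\to U$ in $\cS$, $(\ast)$ is the equational criterion for flatness of the $\cS$-module $F$. So $G$ is left exact.

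Let $Y\to Y'$ be an epimorphism and let $h:U\to Y'$ with $U\in\cS$. Since $\cS$ generates the pullback $U\times_{Y'}Y$, there are finitely many $a_j:U_j\to U$ in $\cS$ such that $U=\sum_j\im a_j$ and each $ha_j$ lifts to $Y$. Any $x\in FU$ has the form $\sum_j(Fa_j)x_j$, so $h\otimes x=\sum_jha_j\otimes x_j$ comes from $GY$. Hence $G$ is exact.

By \ref{tilde} there is a homomorphism $GX\to V$ with $h\otimes x\mapsto\tilde hx$, and it is injective by $(\ast)$. For $W\leq X$ it takes $GW$ onto the sum of the $V_h$ with $h:U\to W$ and $U\in\cS$. That sum is $f(W)$, because $\cS$ generates $\cA$. So this map is an isomorphism of representations.
\end{proof}

The proof of \ref{small} works also for an elliptic curve, with $p=1$. So \ref{coord} holds as well for the hearts of irrational slope in \cite{PS, Pol}.

\section{The lattice determines the algebra and the slope}\label{secmain}

Combining \ref{heart} with \ref{coord} for $\cA=\fun(\cD_r)$ gives the main result.

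\begin{theorem}\label{main}
Suppose that $A$ is tubular, that $r>0$ is irrational and that $I=[\psi,\phi]$ is a non-trivial interval of $L_r(A)$. Then the functor
$$\cD_r\to\Rep(I),\qquad M\mapsto\big(\phi(M)/\psi(M),\ \xi\mapsto\xi(M)/\psi(M)\big),$$
is an equivalence of categories.
\end{theorem}

In particular a group homomorphism between modules of slope $r$ which preserves the pp-definable subgroups is $A$-linear. Irrationality is needed in \ref{main}. At a rational slope there are finite-dimensional modules, hence two-element intervals, and a representation of such an interval is just an abelian group.

For the rest of the paper $B$ is a second tubular algebra and $s$ is a positive irrational. Call a ring homomorphism $\sigma:A\to B$ {\bf admissible} if restriction of scalars takes $\cD_s(B)$ into $\cD_r(A)$. In that case applying $\sigma$ to the coefficients of pp formulas gives a bounded homomorphism $\sigma_*:L_r(A)\to L_s(B)$.

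\begin{theorem}\label{rigid}
Every bounded homomorphism $L_r(A)\to L_s(B)$ is $\sigma_*$ for a unique admissible $\sigma$. The two lattices are isomorphic iff $r=s$ and $A\simeq B$ as rings. The automorphism group of $L_r(A)$ is the group of ring automorphisms of $A$.
\end{theorem}

\begin{proof}
Let $\lambda$ be a bounded homomorphism and let $M\in\cD_s(B)$. The subgroups $(\lambda\phi)(M)$ make $M$ a representation of $L_r(A)$. By \ref{main} the group $M$ has a structure of $A$-module of slope $r$ such that $\phi(M)=(\lambda\phi)(M)$ for all $\phi$. Since the functor in \ref{main} is full, this structure is unique and all $B$-linear maps are $A$-linear. So each $a\in A$ acts as an endomorphism of the forgetful functor of $\cD_s(B)$. By \ref{heart} it acts as multiplication by a unique $\sigma(a)\in B$. Then $\sigma$ is the unique admissible homomorphism with $\sigma_*=\lambda$.

The correspondence respects composition and identities, so if $\lambda$ is an isomorphism then so is $\sigma$. Restriction along a ring isomorphism takes $\cD_s(B)$ onto $\cD_s(A)$. Hence a ring isomorphism is admissible iff $r=s$.
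\end{proof}

For intervals, ring homomorphisms are replaced by exact functors.

\begin{cor}\label{functor}
Let $0\neq X\in\cA$, let $Y\neq0$ be an object of a skeletally small abelian category $\cC$, and let $\lambda:\Sub(X)\to\Sub(Y)$ be a bounded homomorphism. Then there are a faithful exact functor $G:\cA\to\cC$ and an isomorphism $GX\simeq Y$ taking $GW$ to $\lambda W$ for each $W\leq X$. If $\cC=\fun(\cD_s(B))$ and $\lambda$ is an isomorphism, then $G$ is an equivalence.
\end{cor}

\begin{proof}
The composite
$$\Ex(\cC)\to\Rep(\Sub(Y))\xrightarrow{\lambda^*}\Rep(\Sub(X))\simeq\Ex(\cA)$$
commutes with products and direct limits. By \ref{duality} it is induced by an exact functor $G$. So for $T\in\Ex(\cC)$ there is an isomorphism $T(GX)\simeq TY$, natural in $T$ and taking $T(GW)$ to $T(\lambda W)$. By \ref{duality} again this comes from an isomorphism in $\cC$ as stated. The kernel of $G$ is a proper Serre subcategory, so $G$ is faithful by \ref{small}(c). In the last case the composite is an equivalence by \ref{coord}, hence so is $G$.
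\end{proof}

Put $\bar r=\deg(h_r)/\rk(h_r)$. This is the slope $r$ measured on the weighted projective line. It is obtained from $r$ by an invertible fractional linear transformation with rational coefficients independent of $r$. Define $\bar s$ similarly, using $B$.

\begin{theorem}\label{intervals}
Non-trivial intervals $[\psi,\phi]$ of $L_r(A)$ and $[\psi',\phi']$ of $L_s(B)$ are isomorphic iff some equivalence $\fun(\cD_r(A))\to\fun(\cD_s(B))$ takes $\phi/\psi$ to an object isomorphic to $\phi'/\psi'$. Moreover the following are equivalent:

\noindent{\rm(i)} $L_r(A)$ and $L_s(B)$ have isomorphic non-trivial intervals;

\noindent{\rm(ii)} the categories $\cD_r(A)$ and $\cD_s(B)$ are equivalent;

\noindent{\rm(iii)} the triangulated categories $\Db(A)$ and $\Db(B)$ are equivalent, and $\bar r,\bar s$ lie in the same $\SL$-orbit.
\end{theorem}

\begin{proof}
The first assertion follows from \ref{functor}, and (i)$\Rightarrow$(ii) from \ref{main}. By \ref{heart}, (ii) holds iff the functor categories are equivalent, that is, iff $\cA_r(A)\simeq\cA_s(B)$. If we identify the functor categories then the two forgetful functors have isomorphic non-zero subobjects, by \ref{local}(b). So (ii) implies (i).

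Any triangle equivalence between derived categories of tubular algebras preserves the Euler form, because for indecomposable $X$ the dimension of $(X,Y)$ is its length over the endomorphism ring of $X$. So it preserves the action of $\tau$ on $\Ko$, the order $p$ of that action, and the form in (D3). The kernel of this form is $\ker Z$. Hence the equivalence induces an automorphism of $\ZZ[i]$ of determinant $1$. In particular the orbits of $\bar r$ and $\bar s$ do not depend on the identifications with categories of sheaves.

Assume (ii). By \ref{heart} the equivalence $\cA_r(A)\simeq\cA_s(B)$ extends to the derived categories. The induced element of $\SL$ matches the half-planes spanned by $Z(\cA_r(A))$ and $Z(\cA_s(B))$. So it matches their boundary lines, which gives (iii).

Assume (iii). Then $B$ is the endomorphism ring of a tilting complex over $A$. This identifies the base fields and gives a $k$-linear derived equivalence \cite{Ric}, so we may use the same weighted projective line for both algebras. By (D4) some autoequivalence takes the line through $Z(h_r)$ to the corresponding line for $B$ and $s$, and preserves the ordering by phase. It therefore takes $\cA_r(A)$ to a shift of $\cA_s(B)$, which gives (ii).
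\end{proof}

\section{Comparing intervals by rank}\label{secrank}

To complete the classification we must find which objects of $\fun(\cD_r)$ occur as intervals. Write $Y\preceq X$ if $Y$ is isomorphic to a subquotient of $X$. We will show that this holds in $\cA$ whenever $\rho(Y)<\rho(X)$. For related constructions of subobjects in the elliptic case see \cite[\S1.3]{Pol}.

\begin{lemma}\label{pencil}
Let $g,g':U\to X$ in $\cA$. If $g$ is monic, respectively epic, then so is $g+tg'$ for all but finitely many $t\in k$.
\end{lemma}

\begin{proof}
By duality we may assume that $g$ is monic. Put $K_t=\ker(g+tg')$. Suppose that $\sum_iu_i=0$ with $u_i\in K_{t_i}$, the $t_i$ being distinct and non-zero. Applying $g'$ and cancelling $g$ gives $\sum_it_i^{-1}u_i=0$. Repeating this and using a Vandermonde determinant, we get $u_i=0$ for all $i$. So the $K_t$ are independent subobjects of $U$. By \ref{discrete} the ranks of the non-zero ones have a positive lower bound, so only finitely many are non-zero.
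\end{proof}

\begin{lemma}\label{cover}
Let $Y,S\in\cA$ with $S\neq0$, and let $\alpha\in(\theta-1,\theta)$. Then $Y$ is a quotient of a subobject of $Y\oplus S$ whose phases are all $<\alpha$.
\end{lemma}

\begin{proof}
Fix $\beta\in[\alpha,\theta)$; we prove the statement for all $Y,S$ with phases $\leq\beta$. Write $Y=Y'\oplus T$, where $Y'$ has phases $<\alpha$ and $T$ has phases in $[\alpha,\beta]$. By \ref{discrete} we may use induction on $\rho(T)$. If $T=0$ there is nothing to prove, so let $T\neq0$.

By \ref{local}(c), $S$ contains a direct sum $S_1\oplus S_2$ of non-zero objects. Choose $\epsilon\in(0,1)$ less than every gap in the finite set $\Lambda[\alpha,\beta]\cap[0,\rho(T)+1]$, and choose $m>\dim\Ext^1(T,S_1)$. By \ref{local}(b,c) and \ref{small}(a) there is $K\leq S_1$, of rank $<\epsilon$, which is a direct sum of $m$ copies of a non-zero subobject of $\tau T$. Then $\dim\Ext^1(T,K)\geq m$ by (D2). So there is a non-split sequence
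$$0\to K\to T'\to T\to0$$
whose pushout along $K\to S_1$ splits. Hence $T'$ embeds in $T\oplus S_1$.

Decompose $T'$ into indecomposables and let $T_1$ be the sum of those with phase $\geq\alpha$. Both $T_1$ and its image in $T$ have phases in $[\alpha,\beta]$, and their ranks differ by less than $\epsilon$. So the ranks are equal and $T_1\to T$ is monic. It is not an isomorphism, since the sequence does not split. Thus $\rho(T_1)<\rho(T)$. By induction $Y'\oplus T'$, and hence $Y$, is a quotient of a subobject of $Y'\oplus T'\oplus S_2$ with phases $<\alpha$. Since $Y'\oplus T'\oplus S_2$ embeds in $Y\oplus S$, this completes the proof.
\end{proof}

\begin{lemma}\label{cancel}
{\rm(a)} If $Y\oplus T\preceq X\oplus T$ then $Y\preceq X$.

{\rm(b)} If $X$ and $Y$ have the same class in $\Ko(A)$ then $Y\preceq X\oplus S$ for every $S\neq0$.
\end{lemma}

\begin{proof}
(a) Take a monomorphism $(g,a):U\to X\oplus T$ and an epimorphism $(\pi,b):U\to Y\oplus T$. By \ref{pencil} there is $t\neq0$ such that $(g,a-tb)$ is monic and $(\pi,b-t^{-1}a)$ is epic. The restrictions of $g$ and $\pi$ to $\ker(a-tb)$ are then monic and epic respectively.

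(b) Write $X\approx Y$ if $Y\preceq X\oplus S$ and $X\preceq Y\oplus S$ for all $S\neq0$. This relation is transitive, since each $S\neq0$ contains a direct sum of two non-zero objects. It is compatible with direct sums, and by (a) the quotient monoid is cancellative, so embeds in a group. It is therefore enough to show that $X\approx N\oplus Q$ for each exact sequence $0\to N\to X\to Q\to0$.

Suppose that $\Ext^1(U,N)=0$ and that $(a,b):U\to N\oplus Q$ is monic, respectively epic. Lift $b$ to $b':U\to X$. On $\ker b$ both $a$ and $b'$ take values in $N$, and $a:\ker b\to N$ is monic, respectively epic. By \ref{pencil} so is $a+tb':\ker b\to N$ for some $t\neq0$. The composite of $a+tb':U\to X$ with $X\to Q$ is $tb$. So $a+tb':U\to X$ is monic, respectively epic.

Now let $S\neq0$. By \ref{cover} and \ref{homs} there is $U$ with $\Ext^1(U,N)=0$ which maps onto $N\oplus Q$ and embeds in $N\oplus Q\oplus S$. Apply the previous paragraph to the given sequence and to $0\to N\to X\oplus S\to Q\oplus S\to0$. We find that $U$ also maps onto $X$ and embeds in $X\oplus S$. Hence $X\approx N\oplus Q$.
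\end{proof}

\begin{lemma}\label{cone}
Every $x\in\Ko(A)$ with $\rho(x)>0$ is the class of an object of $\cA$. Hence every additive function $\cA\to\RR_{\geq0}$ is a multiple of $\rho$.
\end{lemma}

\begin{proof}
Let $R$ be the group of radical vectors $h$ with $Zh\in p\ZZ[i]$. It has finite index in the radical and contains $\sum_{j=0}^{p-1}\tau^jy$ for every $y$. By (D4) and injectivity of $Z$ on the radical, each $h\in R$ with $\rho(h)>0$ is the class of an object of $\cA$.

Since $\chi$ is positive definite modulo its radical, (D5) shows that the classes of indecomposables lie in finitely many cosets of $R$. Let $\Delta$ be the set of cosets which contain classes of indecomposables of $\cA$ of arbitrarily small rank. Then every indecomposable of sufficiently small rank has its coset in $\Delta$. By \ref{small}(a) every object has a finite filtration with factors of arbitrarily small rank, so $\Delta$ generates the group $\Ko(A)/R$. As $\Delta$ is $\tau$-stable and $-y\equiv\sum_{j=1}^{p-1}\tau^jy$ modulo $R$, it generates this group as a monoid.

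So $x$ is congruent modulo $R$ to the class $y$ of an object of $\cA$ with $\rho(y)<\rho(x)$. Then $x-y$ is also the class of an object, and hence so is $x$. For the last statement, a linear form which is non-negative on the lattice points of the half-space $\rho>0$ is a multiple of $\rho$.
\end{proof}

\begin{theorem}\label{subquot}
If $X,Y\in\cA$ and $\rho(Y)<\rho(X)$, then $Y\preceq X$. So the proper subintervals of an interval $J$ of $L_r(A)$ are, up to isomorphism, exactly the lattices $\Sub(Y)$ with $Y\in\fun(\cD_r)$ and $\rho(Y)<\rho(J)$.
\end{theorem}

\begin{proof}
By \ref{cone} there is $S\neq0$ such that $X$ and $Y\oplus S$ have the same class. Then $Y\oplus S\preceq X\oplus S$ by \ref{cancel}(b), and $Y\preceq X$ by \ref{cancel}(a). Conversely a proper subquotient has smaller rank.
\end{proof}

Let $\Gamma_r=\rho(\Ko(A))$. This is a subgroup of finite index in $\ZZ+\ZZ r$. Define $\Gamma_s$ similarly, using $B$.

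\begin{cor}\label{scale}
Suppose that a non-trivial interval $I$ of $L_r(A)$ embeds as a lattice in an interval $J$ of $L_s(B)$. Then there is $c>0$ with $c\Gamma_r\subseteq\Gamma_s$ and $c\rho(I)\leq\rho(J)$. In particular $r$ and $s$ lie in the same ${\rm GL}_2(\QQ)$-orbit.
\end{cor}

\begin{proof}
After shrinking $J$ we may assume that the embedding is bounded. Take $G$ as in \ref{functor}. By \ref{cone}, $\rho\circ G=c\rho$, and $c>0$ since $G$ is faithful. This gives the first statement, and hence $c(\QQ+\QQ r)=\QQ+\QQ s$, which gives the second.
\end{proof}

So for fixed $A$ there are continuum many lattices $L_r(A)$, none of which contains a copy of a non-trivial interval of another. For a single slope the answer is as follows.

\begin{theorem}\label{selfsim}
For non-trivial intervals $I,J$ of $L_r(A)$ the following are equivalent:

\noindent{\rm(i)} $I$ is isomorphic to a proper subinterval of $J$;

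\noindent{\rm(ii)} $I$ embeds as a lattice in a proper subinterval of $J$;

\noindent{\rm(iii)} $\rho(I)<\rho(J)$, or $r$ is a quadratic irrational.

Thus, if $r$ is quadratic, every non-trivial interval of $L_r(A)$ has a subinterval isomorphic to $L_r(A)$. Otherwise no interval embeds in a proper subinterval of itself.
\end{theorem}

\begin{proof}
Clearly (i) implies (ii). Assume (ii). By \ref{scale} there is $c>0$ with $c\Gamma_r\subseteq\Gamma_r$ and $c\rho(I)<\rho(J)$. Both $c$ and $cr$ lie in $\QQ+\QQ r$, so if $r$ is not quadratic then $c$ is rational. It is then an integer, because it preserves $\Gamma_r$. So $\rho(I)<\rho(J)$, which gives (iii).

If $\rho(I)<\rho(J)$ then (i) holds by \ref{subquot}. Suppose that $r$, and hence $\bar r$, is quadratic. By Pell's equation some element of $\SL$ has $Z(h_r)$ as an eigenvector, with eigenvalue $\mu>1$. Realise it by an autoequivalence as in (D4). After composing with an even shift we obtain an autoequivalence $\Psi$ of $\cA_r$, and so of $\fun(\cD_r)$. The determinant formula for rank gives $\rho\circ\Psi=\mu^{-1}\rho$. If $I=\Sub(Y)$ then $I\simeq\Sub(\Psi^nY)$, and $\rho(\Psi^nY)<\rho(J)$ for large $n$. Now apply \ref{subquot}.
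\end{proof}

\section{Further consequences}

Width is undefined because collapsing the intervals which are chains has no effect on $L_r(A)$. The next two results give the exact form of this: collapsing any non-trivial interval collapses everything, and each such interval contains every finite configuration that a finite-dimensional module could contain.

\begin{prop}\label{simple}
Every non-trivial interval of $L_r(A)$ is a simple lattice.
\end{prop}

\begin{proof}
Write the interval as $\Sub(X)$ and let $\equiv$ be a congruence which identifies some $U<U'$. By \ref{local}(a) there is $0\neq N\leq U'$ with $N\cap U=0$, and then $N\equiv0$. Suppose that $C\leq X$ satisfies $C\cap N=0$ and that there is a monomorphism $C\to N$. Its graph $C'\leq C\oplus N$ satisfies $C'+N=C+N$ and $C\cap C'=0$. So $C\equiv C'$, and hence $C\equiv0$. By \ref{local}(a,b), $X$ is the sum of $N$ and finitely many such $C$. Therefore $X\equiv0$.
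\end{proof}

\begin{theorem}\label{univ}
Let $I$ be a non-trivial interval of $L_r(A)$. The subspace lattice of $k^n$ embeds in $I$ for every $n$. Conversely, every finite subset of $I$ can be mapped injectively to one of these subspace lattices, preserving the sums and intersections which lie in the subset. So the finite sublattices of $I$, and its universal theory in the language of sum and intersection, depend only on $k$.
\end{theorem}

\begin{proof}
Write $I=\Sub(X)$. By \ref{local}(c), $E^n$ embeds in $X$ for some $E\neq0$. The exact faithful functor $-\otimes_kE$ embeds the subspace lattice of $k^n$ in $\Sub(E^n)$.

Given $W_1,\dots,W_m\leq X$, choose $H\in\cH_\alpha$ with $\alpha>\theta-1$ below the phases of all the objects $W_i\cap W_j$ and $W_i/(W_i\cap W_j)$. Send $W_i$ to the subspace $(H,W_i)$ of $(H,X)$. This preserves intersections. By \ref{homs} we have $\Ext^1(H,W_i\cap W_j)=0$. So sums are preserved, and $(H,W_i)/(H,W_i\cap W_j)\simeq(H,W_i/(W_i\cap W_j))$. By \ref{homs} the latter space is non-zero unless $W_i\leq W_j$, so the map is injective.
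\end{proof}

In contrast, the full first-order theory does detect the slope.

\begin{theorem}\label{elem}
If the lattices $L_r(A)$ and $L_s(B)$ are elementarily equivalent then $r=s$.
\end{theorem}

\begin{proof}
There is a bounded embedding of $L_r(A)$ in an ultrapower of $L_s(B)$. The corresponding ultrapower of $\fun(\cD_s(B))$ is abelian, and its subobject lattices are the ultraproducts of subobject lattices. So \ref{functor} gives, on passing to opposite categories, a faithful exact functor $G$ from $\cA_r(A)$ to an ultrapower of $\cA_s(B)$, with $GA\simeq B$.

Let $P_1,\dots,P_n$ be the indecomposable projective $A$-modules. The $GP_i$ are non-zero and have direct sum $B$, so each is isomorphic to a projective $B$-module and $B$ has at least $n$ indecomposable projectives. By symmetry it has exactly $n$, and we can number them so that $GP_i\simeq P_i'$.

Every object of $\cA_r(A)$ has a finite filtration by subquotients of $A$, so the ultralimit of the rank is finite on the image of $G$. Thus \ref{cone} gives $c>0$ with $\rho(P_i')=c\rho(P_i)$ for all $i$. Now $\rho(P_i)$ is the $i$-th coordinate of $h_r$. So, writing $h_0',h_\infty'$ for the canonical radical vectors of $B$,
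$$h_0'+sh_\infty'=c(h_0+rh_\infty)\quad\mbox{in }\RR^n.$$
Since $r$ is irrational, the smallest subspace defined over $\QQ$ which contains this vector is spanned by $h_0$ and $h_\infty$. Each of these has a zero coordinate where the other is positive, so they generate the two extreme rays of the cone of non-negative vectors in that plane. The same holds for $h_0',h_\infty'$, and all four vectors are primitive. Hence $\{h_0',h_\infty'\}=\{h_0,h_\infty\}$. If $h_0'=h_0$ then $r=s$, so it remains to exclude $h_0'=h_\infty$.

Let $\theta(0)<\theta(\infty)$ be the limits of the function in \ref{theta}; they give the directions of $Z(h_0)$ and $Z(h_\infty)$. The phases of the $P_i$ lie in $[\theta(\infty)-1,\theta(0)]$, an interval of length $<1$. The $i$-th coordinate of a radical vector $h$ is $h(i)=p^{-1}\det(ZP_i,Zh)$. So $h_0(i)=0$ iff $\ph P_i$ is the upper endpoint, and $h_\infty(i)=0$ iff it is the lower endpoint. By (D1), if $(P_i,P_j)\neq0$ then
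$$h_0(i)=0\Rightarrow h_0(j)=0\qquad\mbox{and}\qquad h_\infty(j)=0\Rightarrow h_\infty(i)=0.$$
The same holds for $B$, and $(P_i,P_j)\neq0$ implies $(P_i',P_j')\neq0$ since $G$ is faithful. So if $h_0'=h_\infty$ then, whenever $(P_i,P_j)\neq0$, we have $h_\infty(i)=0$ iff $h_\infty(j)=0$. But $h_\infty$ has both zero and non-zero coordinates, and this contradicts connectedness of $A$.
\end{proof}

\end{document}
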